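\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Cr}{cr}
\newcommand{\R}{{\bf R}}
\newcommand{\s}{{\bf S}}
\newcommand{\E}{{\bf E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{On the Crossing Numbers of Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that random geometric graphs on the sphere fail to minimize the
crossing number at every edge density strictly between $0$ and $1$, and we
determine the true minimum to first order at density $1$.
\end{abstract}

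\section{Introduction and results}\label{sec:intro}

A classical problem of Erd\H{o}s and Guy~\cite{ErdosGuy} asks for the least
crossing number $\kappa(n,m)$ of a simple graph with $n$ vertices and at least
$m$ edges. For dense graphs, the quantity to be found is
$$\gamma(\lambda):=\limsup_{n\to\infty}\ n^{-4}\,
\kappa\Big(n,\lambda\tbinom n2\Big),\qquad 0<\lambda\leq 1 .$$
The standard upper bound is due to Moon~\cite{Moon} for $\lambda=1$, and it
follows in general from a computation of Czabarka, Singgih, Sz\'ekely and
Wang~\cite{CSSW}:

\begin{theorem}\label{thm:known}
Let $0<\lambda\leq1$, and define $r\in(0,\pi]$ by $\cos r=1-2\lambda$. Then
$$\gamma(\lambda)\ \leq\ s(\lambda):=\frac{(\sin r-r\cos r)^2}{64\pi^2}.$$
\end{theorem}

The graph behind this bound is the \emph{random geometric graph}: one chooses
$n$ independent uniform points on the unit sphere $\s^2$, and joins any two at
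distance at most $r$ by the shortest arc. For $\lambda=1$ the construction is
asymptotically optimal, by the recently established Harary--Hill formula
(Theorem~\ref{thm:Hill} below). Hubard, Ndiaye and
Sol\'e-Pi~\cite[Section~1.1]{HNS} raised the question of whether it is optimal
for every density.
\medskip

We show that the answer is negative in each of the remaining cases. Write $P_j$
for the Legendre polynomial of degree $j$, and $x_3$ for the last coordinate of
a point $x\in\s^2\subset\R^3$.

\begin{theorem}\label{thm:main}
For every $0<\lambda<1$ we have $\gamma(\lambda)<s(\lambda)$.

More precisely, there are infinitely many even $j$ with the following property.
For all sufficiently small $\varepsilon>0$, if the vertices are sampled from the
density $1+\varepsilon P_j(x_3)$ and the distance threshold is adjusted so that
the edge density remains $\lambda$, then the resulting geodesic drawing has
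asymptotically $cn^4$ crossings, where $c<s(\lambda)$.
\end{theorem}

So the uniform distribution is not even a local minimum. The proof studies the
second variation of the number of crossings. This is a quadratic form whose
kernel has a corner at distance $r$, and we show that such a kernel cannot be
positive semidefinite. The argument does not use the Harary--Hill formula.

Theorem~\ref{thm:main} does not say how large the gain is. For densities close
to $1$ we can find it, because there we can solve the problem of Erd\H{o}s and
Guy to first order:

\begin{theorem}\label{thm:dense}
For all $n$ and all integers $0\leq t\leq\binom n2$,
$$\kappa\Big(n,\tbinom n2-t\Big)=\frac{n^4}{64}-\frac{tn^2}{8}+O(t^2+n^3),$$
with an absolute implied constant. In particular,
$\gamma(1-\delta)=\frac1{64}-\frac{\delta}{16}+O(\delta^2)$.
\end{theorem}

Thus, when $n\ll t\ll n^2$, the best choice of $t$ edges to omit saves
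$(1+o(1))n^2/8$ crossings per edge. The same rate appears in Mohar's
drawings~\cite{Mohar} of a complete graph minus a matching, where $t\leq n/2$.
The lower bound in Theorem~\ref{thm:dense} relies on the Harary--Hill formula.

\begin{corollary}\label{cor:gap}
As $\delta\to0$, we have
$\displaystyle s(1-\delta)-\gamma(1-\delta)=\frac{\delta^{3/2}}{12\pi}+O(\delta^2)$.
\end{corollary}

We do not determine $\gamma(\lambda)$ exactly for any $\lambda<1$. Also,
Theorem~\ref{thm:main} concerns one density at a time, and we claim no uniform
estimate as $\lambda\to0$. Both of our constructions gain by concentrating the
vertices near circles, which suggests the following question.

\begin{problem}
Is there a $\lambda<1$ for which $\gamma(\lambda)$ is attained by geodesic
drawings whose vertices are sampled from a bounded density on $\s^2$?
\end{problem}
\noindent We expect that there is none.

Section~\ref{sec:background} collects the facts we need about drawings and
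Legendre expansions. The upper and lower bounds of Theorem~\ref{thm:dense} are
proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively.
Section~\ref{sec:variation} treats the second variation and contains the proof
of Theorem~\ref{thm:main}. In Section~\ref{sec:complete} we explain why
$\lambda=1$ is exceptional and deduce Corollary~\ref{cor:gap}.

\section{Background}\label{sec:background}

All graphs are finite and simple, and $\Cr(G)$ is the crossing number of $G$.
Drawings in the plane and on the sphere are interchangeable. We use the standard
fact that in a drawing with $\Cr(G)$ crossings, adjacent edges do not cross and
any two edges cross at most once.

\paragraph{Complete graphs.} Put
$$H(n):=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor
\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor .$$
Then $H(n)=n^4/64+O(n^3)$ and $H(n)-H(n-1)\leq n^3/16$. The following formula
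was conjectured by Harary and Hill~\cite{HararyHill}. Its solution was announced
in 2026; see Schaefer and \v{S}tefankovi\v{c}~\cite{SS} for a stronger form,
concerning the independent odd crossing number.

\begin{theorem}\label{thm:Hill}
For every $n$, $\Cr(K_n)=H(n)$.
\end{theorem}

\paragraph{Geodesic drawings.}
Let $d$ be the spherical distance and $\sigma$ the uniform probability measure
on $\s^2$. For non-antipodal $x,y$, let $[x,y]$ be the shortest arc between
them. Let $\mu$ be a probability measure with a positive continuous density, and
let $x,y,z,w$ be independent with law $\mu$. For $0\leq r\leq\pi$, define
\begin{align*}
M(\mu,r)&:=\Pr\big[\,d(x,y)\leq r\,\big],\\
C(\mu,r)&:=\Pr\big[\,d(x,y)\leq r,\ d(z,w)\leq r,\
[x,y]\cap[z,w]\neq\emptyset\,\big].
\end{align*}
Both functions are continuous in $r$, and $M(\mu,r)$ increases strictly from $0$
to $1$.

\begin{observation}\label{obs:sampling}
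If $M(\mu,r)=\lambda<1$, then $\gamma(\lambda)\leq C(\mu,r)/8$.
\end{observation}
\begin{proof}
Fix $r'\in(r,\pi)$. Sample $n$ points from $\mu$ and draw the arcs between pairs
at distance at most $r'$. The expected numbers of edges and of crossings are
$M(\mu,r')\binom n2$ and $3\binom n4C(\mu,r')$, and the variances are $O(n^3)$
and $O(n^7)$. Hence, with probability tending to $1$, there are more than
$\lambda\binom n2$ edges and $(C(\mu,r')/8+o(1))n^4$ crossings. Now let $r'$
decrease to $r$.
\end{proof}

We recall the computation for $\mu=\sigma$, as we need its ingredients. The
distance between two uniform points has density $\frac12\sin u$ on $[0,\pi]$, so
$M(\sigma,r)=(1-\cos r)/2$. Set
$$L(r):=\int_0^r\frac{u\sin u}{2}\,du=\frac{\sin r-r\cos r}{2},\qquad
\alpha(r):=\frac{L(r)}{2\pi^2}.$$
For a fixed arc $A$ of a great circle and independent uniform points $z,w$,
\begin{equation}\label{eq:crofton}
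\Pr\big[\,d(z,w)\leq r,\ [z,w]\cap A\neq\emptyset\,\big]
=\alpha(r)\cdot\operatorname{length}(A).
\end{equation}
Indeed, the left side is rotation invariant. It is additive in $A$, since
$[z,w]$ almost surely meets a given great circle at most once. So it is
proportional to the length. A random great circle meets an arc of length
$u<\pi$ with probability $u/\pi$, so for a full circle the left side equals
$L(r)/\pi$; this fixes the constant.

Integrating \eqref{eq:crofton} over $A=[x,y]$ with $d(x,y)\leq r$ gives
$C(\sigma,r)=\alpha(r)L(r)=L(r)^2/(2\pi^2)$. Therefore
$C(\sigma,r)/8=s(\lambda)$ for $\lambda=M(\sigma,r)$, and
\begin{equation}\label{eq:multiplier}
\frac{d}{dr}C(\sigma,r)=2r\alpha(r)\,\frac{d}{dr}M(\sigma,r).
\end{equation}

\paragraph{Legendre expansions.}
For a continuous function $h:[0,\pi]\to\R$, let
$$a_j(h):=\frac{2j+1}2\int_0^\pi h(t)P_j(\cos t)\sin t\,dt .$$
The Abel means $\sum_j a_j(h)\rho^jP_j(\cos t)$ are Poisson integrals of $h$,
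and they converge uniformly to $h(t)$ as $\rho\uparrow1$. Write
$f_j(x):=P_j(x_3)$. Then $|f_j|\leq1$, and $\int f_j\,d\sigma=0$ for $j\geq1$.
The Funk--Hecke formula gives
\begin{equation}\label{eq:funk}
\iint h(d(x,y))f_j(x)f_j(y)\,d\sigma(x)\,d\sigma(y)=\frac{a_j(h)}{(2j+1)^2}.
\end{equation}
We also need Bernstein's inequality~\cite[Theorem~7.3.3]{Szego},
\begin{equation}\label{eq:bernstein}
|P_j(\cos t)|\leq\sqrt{\frac{2}{\pi j\sin t}}\qquad(j\geq1,\ 0<t<\pi),
\end{equation}
and the identity $(1-u^2)P_j'(u)=j\big(P_{j-1}(u)-uP_j(u)\big)$. Together they
show that, uniformly for $t$ in any compact subset of $(0,\pi)$,
\begin{equation}\label{eq:derivative}
\frac{d}{dt}P_j(\cos t)=O(\sqrt j\,).
\end{equation}

\section{Warm-up: The upper bound in Theorem \ref{thm:dense}}\label{sec:upper}

We use Hill's cylindrical drawing~\cite{HararyHill}, with some of its spirals
left out.

\begin{proposition}\label{prop:cylinder}
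For $0\leq w\leq p$, there is a graph with $2p$ vertices and
$\binom{2p}2-p(p-w)$ edges whose crossing number is at most
$2\binom p4+p\binom w3$.
\end{proposition}

\begin{proof}
Place $p$ equally spaced vertices on each rim of a solid cylinder. Draw a
complete graph on each lid with straight edges; this gives $2\binom p4$ crossing
pairs. Identify the side of the cylinder with $(\R/p{\bf Z})\times[0,1]$. For
every $i$ modulo $p$ and every $0\leq a<w$, draw the image of the segment from
$(i,0)$ to $(i+a,1)$. These are $pw$ distinct edges.

In the strip $\R\times[0,1]$, the segments with parameters $(i,a)$ and $(i',a')$,
where $i<i'$, cross if and only if $i'-i<a-a'$. So the number of crossings on
the side of the cylinder is
$$p\sum_{0\leq a'<a<w}(a-a'-1)=p\binom w3 .$$
A small perturbation removes any triple points.
\end{proof}

Let $n=2p$ and $t\leq p^2$, and take $w=p-\lfloor t/p\rfloor$. At most $t$ edges
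are missing, and the number of crossings is at most
$$\frac{p^4}{12}+\frac p6\Big(p-\frac tp\Big)^3+O(n^3)
\ \leq\ \frac{n^4}{64}-\frac{tn^2}{8}+\frac{t^2}{2}+O(n^3).$$
For odd $n$, use the drawing for $n+1$ and delete a vertex; this changes only
the term $O(n^3)$. For $t>n^2/4$ the assertion of the theorem is trivial, since
all its terms are then $O(t^2)$. This proves the upper bound. $\square$

\begin{remark}
The construction gives $\gamma(\lambda)\leq\big(1+2(2\lambda-1)^3\big)/192$ for
$\lambda\geq1/2$. For instance, $\gamma(0.9)<0.01055$, while $s(0.9)>0.01068$.
\end{remark}

\section{Proof of the lower bound in Theorem \ref{thm:dense}}\label{sec:lower}

We follow Leighton's embedding method~\cite{Leighton}: a drawing of a nearly
complete graph is obtained by routing its edges along a drawing of $G$. The
point is to choose random vertices and routes so that each edge of $G$ is used
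at most once on average, whatever the degrees in $G$ are. The few pairs that
remain unrouted are handled by a crude estimate.

\begin{lemma}\label{lem:crude}
For every set $F$ of edges of $K_N$, we have $\Cr(K_N-F)\geq H(N)-|F|N^2$.
\end{lemma}

\begin{proof}
We use induction on $N+|F|$. For $F=\emptyset$ this is Theorem~\ref{thm:Hill}.
Otherwise, pick $uv\in F$.

Suppose that $u$ and $v$ have a common neighbor $w$ in $K_N-F$. In an optimal
drawing of $K_N-F$, insert $uv$ alongside the path $uwv$. This creates at most
$2\binom N2+N=N^2$ crossings, and the induction hypothesis for
$F\setminus\{uv\}$ gives the bound.

If there is no common neighbor, then one of $u,v$ lies in at least $N/2$ edges
of $F$. Delete that vertex. By induction,
$$\Cr(K_N-F)\geq H(N-1)-\big(|F|-N/2\big)N^2\geq H(N)-|F|N^2 .\qedhere$$
\end{proof}

Let $G$ have $n$ vertices and exactly $t$ \emph{missing pairs}, i.e., pairs of
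distinct non-adjacent vertices. It suffices to treat this case, since deleting
edges does not increase the crossing number. Let $nd_u$ be the number of missing
pairs containing $u$, and put
$$\nu_u:=1-d_u>0,\qquad \delta:=\frac1n\sum_ud_u=\frac{2t}{n^2}.$$
For a missing pair $uv$, set
$$c_{uv}:=\frac1n\sum_{w\in N(u)\cap N(v)}\nu_w,\qquad
q_{uv}:=\max\{c_{uv},\,\nu_u\nu_v\},$$
where $N(u)$ is the set of neighbors of $u$ in $G$.

\paragraph{Step 1: Choosing vertices and routes.}
We make the following choices, all independently. Each vertex $u$ is put into a
set $U$ with probability $\nu_u$. Each missing pair $uv$ selects at most one
common neighbor, selecting $w$ with probability $\nu_w/(nq_{uv})$; these
probabilities sum to $c_{uv}/q_{uv}\leq1$.

A \emph{route} is either an edge $uv$ of $G$, or a path $uwv$ in $G$ such that
$uv$ is a missing pair. In both cases $u$ and $v$ are its \emph{ends}. A route
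is \emph{used} if its ends lie in $U$ and, in the second case, $uv$ selected
$w$. We do not require $w\in U$. The probability of being used is $\nu_u\nu_v$
for an edge $uv$, and it is
\begin{equation}\label{eq:path}
\frac{\nu_u\nu_v\nu_w}{nq_{uv}}\leq\frac{\nu_w}{n}
\end{equation}
for a path $uwv$. Two routes with disjoint sets of ends are used independently.

Let $G'$ be the graph on $U$ whose edges are the pairs of ends of used routes.
Let $F$ be the set of all other pairs in $U$.

\begin{claim}\label{cl:F}
$\E|F|\leq4t^2/n^2$.
\end{claim}
\begin{proof}
A missing pair $uv$ belongs to $F$ with probability
$\nu_u\nu_v(1-c_{uv}/q_{uv})=\max\{\nu_u\nu_v-c_{uv},0\}$. Every vertex outside
$N(u)\cap N(v)$, including $u$ and $v$ themselves, forms a missing pair with $u$
or with $v$. Hence $c_{uv}\geq1-\delta-d_u-d_v$, and the probability is at most
$\delta+d_ud_v$. Summing over the missing pairs,
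$$\E|F|\leq\delta t+\frac12\Big(\sum_ud_u\Big)^2=\frac{4t^2}{n^2}.\qedhere$$
\end{proof}

\begin{claim}\label{cl:load}
For each edge of $G$, the expected number of used routes containing it is at
most $1$.
\end{claim}
\begin{proof}
An edge $uw$ lies in the route $uw$, in at most $nd_u$ routes of the form $uwv$,
and in at most $nd_w$ routes of the form $wuv$. By \eqref{eq:path}, the
expectation is at most $\nu_u\nu_w+d_u\nu_w+d_w\nu_u=1-d_ud_w$.
\end{proof}

\paragraph{Step 2: Drawing $G'$.}
Fix an optimal drawing of $G$ and a small disk around each vertex. Outside the
disks, draw the used routes as parallel strands along the edges of $G$. Inside
the disk at $w$, connect the routes that end at $w$ to the center, and continue
those that pass through $w$ along chords avoiding the center. After a
perturbation this is a drawing of $G'$. Two routes cross at most once in each
disk, and all other crossings lie near crossings of $G$. We count them in three
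groups.

\begin{enumerate}
\item[(i)] There are $O(n^3)$ pairs of used routes with a common end. Each such
pair crosses $O(1)$ times, because any two edges of $G$ cross at most once.

\item[(ii)] Consider pairs of routes with disjoint ends, and their crossings in
the disk at $w$. By \eqref{eq:path}, the expected number of used routes that
meet $w$ is at most $n+t/n\leq2n$. By independence, the expected number of these
crossings is $O(n^2)$ for each $w$, and $O(n^3)$ in total.

\item[(iii)] Consider pairs of routes with disjoint ends, and their crossings
near a given crossing of $G$. By independence and Claim~\ref{cl:load}, the
expected number of these is at most $1$.
\end{enumerate}
It follows that $\E\Cr(G')\leq\Cr(G)+O(n^3)$.

\paragraph{Step 3: Comparing with the complete graph.}
We have $\E|U|=n-2t/n$. By Jensen's inequality,
$\E|U|^4\geq(n-2t/n)^4\geq n^4-8tn^2$. Lemma~\ref{lem:crude} and
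Claim~\ref{cl:F} now give
$$\E\Cr(G')\ \geq\ \E H(|U|)-n^2\,\E|F|\ \geq\
\frac{n^4}{64}-\frac{tn^2}8-4t^2-O(n^3).$$
Together with Step~2, this proves the lower bound. The statement about $\gamma$
follows by taking $t=\lfloor\delta\binom n2\rfloor$ for a fixed $\delta$.
$\square$

\section{The Second Variation and Positive Definite Kernels}\label{sec:variation}

Fix $0<\lambda<1$, let $r\in(0,\pi)$ satisfy $M(\sigma,r)=\lambda$, and write
$\alpha:=\alpha(r)>0$ and $u_+:=\max\{u,0\}$.

\paragraph{The kernel.}
Let $x,z$ be points at distance $t\in(0,\pi)$, and let $y,w$ be independent
uniform points. By rotation invariance, the probability
$$K(t):=\Pr\big[\,d(x,y)\leq r,\ d(z,w)\leq r,\
[x,y]\cap[z,w]\neq\emptyset\,\big]$$
depends only on $t$. We will see in Lemma~\ref{lem:K} that $K$ extends
continuously to $[0,\pi]$. Define
\begin{equation}\label{eq:h}
h(t):=4K(t)-2\alpha\,(r-t)_+ .
\end{equation}

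\begin{proposition}\label{prop:variation}
Let $f$ be a continuous function on $\s^2$ with $|f|\leq1$ and
$\int f\,d\sigma=0$. For $0<\varepsilon<1$, let
$\mu_\varepsilon:=(1+\varepsilon f)\sigma$, and define $r_\varepsilon$ by
$M(\mu_\varepsilon,r_\varepsilon)=\lambda$. Then, as $\varepsilon\to0$,
$$C(\mu_\varepsilon,r_\varepsilon)=C(\sigma,r)
+\varepsilon^2\iint h(d(x,y))f(x)f(y)\,d\sigma(x)\,d\sigma(y)+o(\varepsilon^2).$$
\end{proposition}

\begin{proof}
For any threshold $\rho$, the functions $M(\mu_\varepsilon,\rho)$ and
$C(\mu_\varepsilon,\rho)$ are polynomials in $\varepsilon$ whose coefficients
are bounded and continuous in $\rho$. Their linear terms vanish: integrating out
all points but one leaves a constant, by rotation invariance, and $f$ has mean
zero. Thus, uniformly in $\rho$,
\begin{align*}
M(\mu_\varepsilon,\rho)&=M(\sigma,\rho)+\varepsilon^2M_2(\rho),\\
C(\mu_\varepsilon,\rho)&=C(\sigma,\rho)+\varepsilon^2C_2(\rho)+O(\varepsilon^3).
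\end{align*}
Clearly $M_2(r)=\iint_{d(x,y)\leq r}f(x)f(y)$, where all integrals are with
respect to $\sigma$. The coefficient $C_2(r)$ has one term for each pair among
the four points $x,y,z,w$. Two of these pairs lie on a common arc, and for them
\eqref{eq:crofton} applies. The other four contribute equal amounts, by
symmetry. Hence
$$C_2(r)=2\alpha\iint_{d(x,y)\leq r}d(x,y)f(x)f(y)+4\iint K(d(x,z))f(x)f(z).$$

The definition of $r_\varepsilon$ says that
$M(\sigma,r_\varepsilon)-M(\sigma,r)=-\varepsilon^2M_2(r_\varepsilon)$. In
particular, $r_\varepsilon\to r$. By \eqref{eq:multiplier},
$$C(\sigma,r_\varepsilon)-C(\sigma,r)
=-2r\alpha\,\varepsilon^2M_2(r)+o(\varepsilon^2).$$
So the coefficient of $\varepsilon^2$ in $C(\mu_\varepsilon,r_\varepsilon)$ is
$C_2(r)-2r\alpha M_2(r)$, which is the stated integral.
\end{proof}

The second summand in \eqref{eq:h} has a corner at $t=r$. We must check that the
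first summand does not cancel it, and that it is not too singular at $t=0$.

\begin{lemma}\label{lem:K}
The function $K$ is differentiable on $(0,\pi)$, and $|K'|\leq1/2$. In
particular, it extends to a Lipschitz function on $[0,\pi]$.
\end{lemma}

\begin{proof}
Let $d(x,z)=t$. The great circle through $x$ and $z$ bounds two open
hemispheres. Almost surely, the half great circle from $x$ to $-x$ through $y$
has its interior in one of them, and so does the half great circle from $z$ to
$-z$ through $w$. These half circles meet if and only if they lie in the same
hemisphere, and then they meet in a single point $p$.

Let $\varphi,\psi\in(0,\pi)$ be the angles of the triangle $xzp$ at $x$ and $z$,
and put $a:=d(x,p)$ and $b:=d(z,p)$. We regard $a$ and $b$ as functions of
$(t,\varphi,\psi)$. The event defining $K(t)$ occurs if and only if
$a\leq d(x,y)\leq r$ and $b\leq d(z,w)\leq r$. In polar coordinates about $x$ we
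have $d\sigma=\sin u\,du\,d\varphi/(4\pi)$, and likewise about $z$. Adding the
contributions of the two hemispheres, we obtain
\begin{equation}\label{eq:K}
K(t)=\frac1{8\pi^2}\int_0^\pi\!\!\int_0^\pi
(\cos a-\cos r)_+\,(\cos b-\cos r)_+\,d\varphi\,d\psi .
\end{equation}

The cotangent formula of spherical trigonometry reads
\begin{equation}\label{eq:cot}
\sin t\cot a=\cos t\cos\varphi+\sin\varphi\cot\psi .
\end{equation}
Differentiate it with respect to $t$, and use the law of cosines
$\cos b=\cos t\cos a+\sin t\sin a\cos\varphi$. This gives
$\partial a/\partial t=\sin a\cos b/\sin t$, so
\begin{equation}\label{eq:dcos}
\Big|\frac{\partial\cos a}{\partial t}\Big|\leq\frac{\sin^2a}{\sin t},
\qquad\text{and symmetrically}\qquad
\Big|\frac{\partial\cos b}{\partial t}\Big|\leq\frac{\sin^2b}{\sin t}.
\end{equation}
Thus the integrand in \eqref{eq:K} is locally Lipschitz in $t\in(0,\pi)$,
uniformly in $(\varphi,\psi)$.

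For fixed $t$ and $\varphi$, formula \eqref{eq:cot} shows that $a$ is strictly
monotone in $\psi$. So, for each $t$, the set of $(\varphi,\psi)$ with $a=r$ has
measure zero, and the same holds for $b=r$. Outside these sets the integrand is
differentiable at $t$. By dominated convergence, $K$ is differentiable at $t$.
Each factor in \eqref{eq:K} is at most $2$, so \eqref{eq:dcos} and symmetry yield
\begin{equation}\label{eq:Kprime}
|K'(t)|\leq\frac{1}{2\pi^2\sin t}\int_0^\pi\!\!\int_0^\pi
\sin^2a\,d\varphi\,d\psi .
\end{equation}

To estimate this integral, fix $\varphi$ and substitute $v=\cot\psi$. By
\eqref{eq:cot}, $\cot a=(v-v_0)/\eta$, where $\eta=\sin t/\sin\varphi$ and
$v_0=-\cos t\cot\varphi$. The formula for the convolution of two Cauchy
densities gives
\begin{align*}
\int_0^\pi\sin^2a\,d\psi
&=\int_{-\infty}^\infty\frac{\eta^2\,dv}{(1+v^2)\big(\eta^2+(v-v_0)^2\big)}
=\frac{\pi\eta(1+\eta)}{(1+\eta)^2+v_0^2}\\
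&=\pi\sin t\cdot\frac{\sin\varphi+\sin t}{(1+\sin\varphi\sin t)^2}
\ \leq\ \pi\sin t ,
\end{align*}
where the last step uses $\sin\varphi+\sin t\leq1+\sin\varphi\sin t$. Inserting
this into \eqref{eq:Kprime} gives $|K'(t)|\leq1/2$.
\end{proof}

\paragraph{Corners force negative coefficients.}
By a theorem of Schoenberg~\cite{Schoenberg}, a continuous kernel $g(d(x,y))$ on
$\s^2$ is positive semidefinite if and only if all $a_j(g)$ are nonnegative. It
is known that such kernels tend to be smoother away from the diagonal than on
it; see Gneiting~\cite{Gneiting} for Euclidean space and Ziegel~\cite{Ziegel}
for spheres. We need the following form of this principle in dimension two.

\begin{lemma}\label{lem:corner}
Let $g:[0,\pi]\to\R$ be Lipschitz, and suppose that $a_j(g)\geq0$ for all but
finitely many $j$. Then $g$ is differentiable on $(0,\pi)$.
\end{lemma}

\begin{proof}
After subtracting a polynomial in $\cos t$, we may assume that
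$a_j:=a_j(g)\geq0$ for all $j$. The Abel means at $t=0$ converge and $P_j(1)=1$,
so $\sum_ja_j=g(0)<\infty$. Hence $g(t)=\sum_ja_jP_j(\cos t)$, with uniform
convergence.

Let $\Lambda$ be a Lipschitz constant for $g$. For an integer $J\geq3$, put
$t=4/J$. Then $t<\pi/2$, so $\sin t\geq8/(\pi J)$. By \eqref{eq:bernstein},
$|P_j(\cos t)|\leq1/2$ for all $j\geq J$. Therefore
$$\frac12\sum_{j\geq J}a_j\ \leq\ \sum_ja_j\big(1-P_j(\cos t)\big)
\ =\ g(0)-g(t)\ \leq\ \frac{4\Lambda}J .$$
Summing over dyadic blocks, we find that $\sum_ja_j\sqrt j<\infty$. By
\eqref{eq:derivative}, the termwise derivative of the series for $g$ converges
locally uniformly on $(0,\pi)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $h$ as in \eqref{eq:h}, put $g(t):=\big(h(t)+h(\pi-t)\big)/2$. Since
$P_j(-u)=(-1)^jP_j(u)$, we have $a_j(g)=a_j(h)$ for even $j$, and $a_j(g)=0$ for
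odd $j$. Explicitly,
$$g(t)=2K(t)+2K(\pi-t)-\alpha\,(r-t)_+-\alpha\,(t-\pi+r)_+ .$$
By Lemma~\ref{lem:K}, $g$ is Lipschitz and its first two summands are
differentiable on $(0,\pi)$. So the right derivative of $g$ at $t=r$ minus the
left derivative equals $-\alpha$ if $r\neq\pi/2$, and $-2\alpha$ if $r=\pi/2$.
In either case $g$ is not differentiable at $r$, which is an interior point of
$[0,\pi]$. Lemma~\ref{lem:corner} shows that $a_j(h)<0$ for infinitely many even
$j$.

Take any such $j\geq2$, and apply Proposition~\ref{prop:variation} with $f=f_j$.
By \eqref{eq:funk},
$$C(\mu_\varepsilon,r_\varepsilon)=C(\sigma,r)
+\frac{a_j(h)}{(2j+1)^2}\,\varepsilon^2+o(\varepsilon^2)\ <\ C(\sigma,r)$$
for all sufficiently small $\varepsilon>0$. The drawings sampled from
$\mu_\varepsilon$ with threshold $r_\varepsilon$ have asymptotic edge density
$\lambda$ and asymptotically $cn^4$ crossings, where
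$c=C(\mu_\varepsilon,r_\varepsilon)/8$. By Observation~\ref{obs:sampling},
$\gamma(\lambda)\leq c<C(\sigma,r)/8=s(\lambda)$.
\end{proof}

\section{Relation to the Harary--Hill formula}\label{sec:complete}

The measures in Theorem~\ref{thm:main} are invariant under $x\mapsto-x$, because
$j$ is even. At density $1$ all such measures are equally good, as was observed
by Mohar and Wesolek~\cite{MW}. To see this, note that four generic points
$x,y,z,w\in\s^2$ satisfy a linear dependence that is unique up to scaling. The
arcs $[x,y]$ and $[z,w]$ cross exactly when its signs are $(+,+,-,-)$ or
$(-,-,+,+)$. Replacing each point independently by its antipode makes the signs
uniformly random, so $C(\mu,\pi)=2/16$ for every antipodally symmetric $\mu$.
By Theorem~\ref{thm:Hill}, each of these measures gives asymptotically optimal
drawings of $K_n$.

Thus at $\lambda=1$ there is an infinite-dimensional family of minimizers, and
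the uniform distribution is just one of them. In the language of
Section~\ref{sec:variation}, the corner of $h$ then sits at the endpoint
$t=\pi$, where Lemma~\ref{lem:corner} says nothing. Theorem~\ref{thm:main} shows
that as soon as $\lambda<1$, other members of the same family do strictly better
than the uniform one. It remains to compute how far the uniform distribution is
from the optimum near $\lambda=1$.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\lambda=1-\delta$ and $r=\pi-\theta$. Then $\cos\theta=1-2\delta$, so
$\theta=2\sqrt\delta\,(1+O(\delta))$, and
$$\sin r-r\cos r=\pi\cos\theta+(\sin\theta-\theta\cos\theta)
=\pi(1-2\delta)+\frac83\,\delta^{3/2}+O(\delta^{5/2}).$$
Hence
$$s(1-\delta)=\frac1{64}-\frac\delta{16}+\frac{\delta^{3/2}}{12\pi}+O(\delta^2).$$
Subtracting the expansion of $\gamma(1-\delta)$ in Theorem~\ref{thm:dense} gives
the result.
\end{proof}

\end{document}
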